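# Real phase retrieval at the injectivity threshold: a universal bound $n^{-5/2+\varepsilon}$ and frames with stability $2.1^{-n}$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Balan and Wang showed that real phase retrieval from $2n-1$ measurement vectors of norm at most $1$ has lower Lipschitz constant at most $n^{-1/2}$. They announced the bound $O(n^{-3/2})$ and conjectured exponential decay. We prove the bound $n^{-5/2+o(1)}$ for every frame, even when a fixed number of extra measurements is allowed. In the other direction, we construct frames of $2n-1$ vectors with lower Lipschitz constant at least $2.1^{-n}$. This is exponentially better than Gaussian frames (base $4$) and harmonic frames (base about $3.21$). The conjecture itself remains open.

## 1. Introduction

Let $F=[f_1,\dots,f_m]$ be a real $n\times m$ matrix. For a set $S$ of column indices put $\sigma_n(F_S)=\min_{|x|=1}|F_S^Tx|$, and define

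$$
\Delta(F)=\min_S\sqrt{\sigma_n(F_S)^2+\sigma_n(F_{S^c})^2},
\qquad
\omega(F)=\min_{\operatorname{rank}F_{S^c}<n}\sigma_n(F_S).
$$

Then $\Delta\le\omega$, with equality when $m=2n-1$. Balan and Wang [1] proved that $\Delta$ is the optimal lower Lipschitz constant of the map $x\mapsto(|\langle x,f_j\rangle|)_j$ on $\mathbb R^n/\{\pm1\}$. This map can be injective only if $m\ge 2n-1$. We ask how large $\Delta$ can be at this threshold when all columns have norm at most $L$.

### Previous results

*Bounds for all frames.* For $m=2n-1$, Balan and Wang [1, §5] proved $\omega\le Ln^{-1/2}$ and announced $\omega\le CLn^{-3/2}$; see also Liu and Wang [7]. The latter is the best universal bound I know of. They conjectured that $\omega\le CLq^n$ for absolute constants $C$ and $q<1$. The conjecture is restated in the problem list [2].

*Particular frames.* Shmalo [10] proved that Gaussian frames have $\omega=4^{-n+o(n)}$ in probability. This was refined in [4], and extended to other entry distributions and to extra measurements in [11, 12]. Shah and Urschel [9] found the sharp exponential rate $2G/\pi$ for the conditioning of Fourier submatrices with contiguous columns, where $G=0.9159\ldots$ is Catalan's constant. For harmonic frames with $2n-1$ vectors this corresponds to $\omega=e^{-4Gn/\pi+o(n)}$, where $e^{4G/\pi}\approx3.21$.

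### New results

**Theorem 1.** For every $\varepsilon>0$ and integer $d\ge0$ there is a constant $C$ with the following property. Every real $n\times(2n-1+d)$ matrix $F$ with columns of norm at most $L$ satisfies
$$
\Delta(F)\le\omega(F)\le CL\,n^{-5/2+\varepsilon}.
$$

**Theorem 2.** For all sufficiently large $n$ there is an explicit real $n\times(2n-1)$ matrix $F$ with $FF^T=I$, and hence with columns of norm at most $1$, such that
$$
\Delta(F)=\omega(F)\ge 2.1^{-n}.
$$
In particular, the Balan–Wang conjecture can hold only with $q\ge1/2.1>0.476$.

Theorem 1 follows from a result in discrete geometry. Let $V=(v_1,\dots,v_N)$ be a family in $\mathbb R^k$, with $N\ge k>d\geq 0$. Write $v_T=\{v_j:j\in T\}$ and
$$
h_d(V)=\min\{\operatorname{dist}(v_a,\operatorname{span}v_T):\ a\notin T,\ |T|=k-d-1\}.
$$
Allowing $|T|\le k-d-1$ gives the same minimum.

**Theorem 3.** The following statement holds for every $b<2$.

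> $P(b)$: For every integer $d\ge0$ there is $k>d$ such that, for all sufficiently large $N$, every family $V$ of $N$ vectors in the unit ball of $\mathbb R^k$ has $h_d(V)\le N^{-b}$.

Pigeonholing directions in the plane gives $h_0(V)=O(N^{-1})$, which leads to the bound $n^{-3/2}$. Theorem 3 essentially doubles the pigeonhole exponent in high dimension.

The case $k=3$, $d=0$ of this problem is the Motzkin–Schmidt strip problem, a relative of Heilbronn's triangle problem (see [3]). Zakharov [13] showed that $N$ points in $[0,1]^D$ span a simplex of volume $O(N^{-\log D+6})$. That controls a product of $D$ distances, whereas we need a single distance to be small.

The projections in §3.1 are in the spirit of [13]. The iteration in §3.3 is a weighted form of repeated differencing, as in Karmarkar and Karp [5].

## 2. Theorem 3 implies Theorem 1

This is the usual Gale (Naimark) duality; compare [7].

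Assume $\varepsilon<1$, and take $k$ from $P(2-\varepsilon)$ for the given $d$. By enlarging $C$ we may assume that $n$ is large.

Put $N=n+k$. The matrix formed by the first $N$ columns of $F$ has a kernel of dimension at least $k$. Let $U$ be an $N\times k$ matrix whose columns are orthonormal and lie in this kernel. Its rows $r_1,\dots,r_N\in\mathbb R^k$ satisfy $\sum|r_j|^2=k$, so at least $N/2$ of them have norm at most $\sqrt{2k/N}$.

Rescale these rows and apply Theorem 3. We obtain a set $T$ with $|T|=k-d-1$ and an index $a\notin T$ such that
$$
\operatorname{dist}(r_a,\operatorname{span}r_T)\le t:=\sqrt{2k/N}\,(N/2)^{-2+\varepsilon}.
$$
Let $S=\{1,\dots,N\}\setminus(T\cup\{a\})$, so that $|S|=n+d$.

For $x\perp r_T$, the vector $c=Ux$ satisfies $c_T=0$, $|c_a|\le t|x|$ and $|c|=|x|$. Hence $|c_S|\ge|x|/2$ and
$$
|F_Sc_S|=|c_af_a|\le2Lt\,|c_S|.
$$
These vectors $c_S$ form a subspace of $\mathbb R^{n+d}$ of dimension at least $d+1$. The min–max principle gives $\sigma_n(F_S)\le2Lt$. Only $n-1$ columns of $F$ lie outside $S$, so $\omega(F)\le2Lt$. $\square$

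## 3. Proof of Theorem 3

The statement $P(b)$ is trivial for $b\le0$ and becomes stronger as $b$ increases. Put
$$
\beta=\sup\{b:P(b)\text{ holds}\},
$$
and suppose for a contradiction that $\beta<2$.

We first project a nearly extremal family so that its $w$-term linear combinations occupy a set of dimension only about $2w$. This forces many near-coincidences between different combinations. We then count these with suitable weights to reach a contradiction.

### 3.1. A consequence of extremality

For vectors $u_j$, an index set $B$ and $a\in B$, write
$$
\delta_B(a)=\operatorname{dist}(u_a,\operatorname{span}u_{B\setminus\{a\}}).
$$

**Lemma 4.** For every $\eta>0$ there is an integer $d\ge0$ with the following property. For every $R\ge1$ there are arbitrarily large $N$ and vectors $u_1,\dots,u_M$ in the unit ball of $\mathbb R^{R+d}$, with $N/2\le M\le N$, such that:

**(a)** $\delta_B(a)>N^{-\beta-\eta}$ whenever $a\in B$ and $|B|\le R$.

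**(b)** If $z$ is a linear combination of at most $s$ of the $u_j$, and $1\le i\le R-s$, then
$$
|z_i|\le N^{3\eta}\,|(z_{i+1},\dots,z_{R+d})|.
$$

*Proof.* Since $P(\beta+\eta)$ fails, there is $d$ such that, for **every** $k>d$, there are arbitrarily large $N$ and families $V$ of $N$ vectors in the unit ball of $\mathbb R^k$ with
$$
h_d(V)>N^{-\beta-\eta}. \tag{1}
$$

Given $R$, set $k_{R+1}=d$. For $i=R,\dots,1$, let $k_i>k_{i+1}$ be the dimension supplied by $P(\beta-\eta)$ with $k_{i+1}$ in place of $d$. Put $k=k_1$, and take $V$ satisfying (1) with $N$ large. By (1), any $k-d$ members of $V$ are linearly independent.

We select indices in $R$ rounds. Before round $i$, exactly $k-k_i$ indices have been selected. Project the unselected vectors onto the orthogonal complement of the selected ones, which has dimension $k_i$. The choice of $k_i$ gives a set $T_i$ of $k_i-k_{i+1}-1$ new indices and one further new index $a_i$ such that
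$$
\operatorname{dist}\bigl(v_{a_i},\operatorname{span}v_{T_1\cup\dots\cup T_i\cup\{a_1,\dots,a_{i-1}\}}\bigr)\le N^{-\beta+2\eta}. \tag{2}
$$
The additional $\eta$ absorbs the removal of at most $k$ vectors from the family. Select $T_i\cup\{a_i\}$ and continue.

Let $T=\bigcup_iT_i$, so that $|T|=k-d-R$. For $1\le i\le R+1$, let $P_i$ be the orthogonal projection onto
$$
E_i=\bigl(\operatorname{span}v_{T\cup\{a_1,\dots,a_{i-1}\}}\bigr)^\perp .
$$
For $i\le R$ put $y_i=P_iv_{a_i}$. Then $E_i$ is the orthogonal sum of $\mathbb Ry_i$ and $E_{i+1}$. By (1) and (2),
$$
0<|y_i|\le N^{-\beta+2\eta}.
$$
Identify $E_1$ with $\mathbb R^{R+d}$ using an orthonormal basis that begins with $y_1/|y_1|,\dots,y_R/|y_R|$. Our family consists of the vectors $u_j=P_1v_j$, for $j$ unselected.

For (a), note that $\delta_B(a)$ is the distance from $v_a$ to the span of $|T|+|B|-1\le k-d-1$ other members of $V$. So (1) applies.

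For (b), let $z\in\operatorname{span}u_B$ with $|B|\le s$. We may assume $P_iz\ne0$. The set $T\cup\{a_1,\dots,a_{i-1}\}\cup B$ has at most $k-d-1$ elements and does not contain $a_i$. Thus (1) gives
$$
N^{-\beta-\eta}<\operatorname{dist}(y_i,\operatorname{span}P_iv_B)
\le\operatorname{dist}(y_i,\mathbb RP_iz)
=|y_i|\,\frac{|P_{i+1}z|}{|P_iz|}.
$$
Hence $|z_i|\le|P_iz|\le N^{3\eta}|P_{i+1}z|$. $\square$

### 3.2. Parameters and a covering bound

Fix $b$ with $\beta<b<2$, and $\lambda$ with $1/2<\lambda<1/b$. Put
$$
J=\frac{1-\lambda b}{2\lambda}>0,\qquad \alpha=(2\lambda-1)J>0.
$$
Now choose, in this order:

1. an integer $\ell>4/\alpha$;
2. a number $\eta>0$ with $\beta+\eta\le b$ and $3\eta\,2^\ell\le\alpha/4$;
3. the integer $d$ given by Lemma 4;
4. an integer $w_0\ge1$ with $Jd\le\alpha w_0/4$.

Apply Lemma 4 with $R=2^\ell w_0$, and set $\gamma=N^{-J}$. Our choices give
$$
\gamma^dN^{-3\eta R}\ge N^{-\alpha w_0/2}. \tag{3}
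$$
For the rest of §3, constants implied by $O$, $\ll$, $\gg$ and $\asymp$ may depend on these parameters. They do not depend on $N$ or on the vectors.

Partition $\mathbb R^{R+d}$ into a grid of cubes of side $\gamma$.

**Lemma 5.** Let $2w\le R$. The set of $w$-term linear combinations of the $u_j$ that have norm at most $1$ meets $O(\gamma^{-2w-d}N^{3\eta R})$ cubes.

*Proof.* There are $O(\gamma^{-2w-d})$ choices of grid intervals for the last $2w+d$ coordinates. We choose the other intervals in the order $i=R-2w,\dots,1$.

Suppose that $z,z'$ belong to the set and that their coordinates beyond the $i$th lie in the same intervals. Lemma 4(b), applied to $z-z'$ with $s=2w$, gives $|z_i-z_i'|\ll N^{3\eta}\gamma$. So there are $O(N^{3\eta})$ choices for the $i$th interval. $\square$

### 3.3. A weighted count

For $a\in B\subseteq\{1,\dots,M\}$ with $|B|\le R$, and for $w\le R$, define
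$$
p_B(a)=\frac1{N\,\delta_B(a)^\lambda},\qquad
W(B)=\prod_{a\in B}p_B(a),\qquad
Z_w=\sum_{|B|=w}W(B).
$$
Since $N^{-b}\le\delta_B(a)\le1$, we have
$$
N^{-1}\le p_B(a)\le N^{\lambda b-1}=\gamma^{2\lambda}. \tag{4}
$$
In particular,
$$
1\ll Z_w\le N^w. \tag{5}
$$

**Lemma 6.** If $w_0\le w\le R/2$, there is an integer $w'\in[w,2w]$ with
$$
Z_{w'}\gg Z_w^2\,N^{\alpha w/2}.
$$

*Proof.* Let $|B|=w$. By Lemma 4(a), the space $U_B=\operatorname{span}u_B$ has dimension $w$. For $a\in B$, let $\nu_a\in U_B$ be a unit vector orthogonal to $u_{B\setminus\{a\}}$. If $z=\sum_{a\in B}c_au_a$, then
$$
|c_a|=|\langle z,\nu_a\rangle|/\delta_B(a). \tag{6}
$$
Define
$$
A_B=\{z\in U_B:\ |z|\le1,\ |\langle z,\nu_a\rangle|\ge\kappa\text{ for all }a\in B\}.
$$
This is the unit ball of $U_B$ with $w$ slabs removed. For a sufficiently small constant $\kappa=\kappa(R)>0$, it has at least half the volume of that ball. Therefore $A_B$ meets $\asymp\gamma^{-w}$ cubes.

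Write $B\sim B'$ if some cube meets both $A_B$ and $A_{B'}$. The sets $B$ and $B'$ may overlap or coincide.

*Step 1: related pairs have large total weight.* For a cube $Q$, let $\phi(Q)$ be the sum of $W(B)$ over the $w$-sets $B$ for which $A_B$ meets $Q$. Then
$$
\sum_Q\phi(Q)\gg\gamma^{-w}Z_w,
\qquad
\sum_Q\phi(Q)^2\ll\gamma^{-w}\sum_{B\sim B'}W(B)W(B').
$$
Lemma 5 bounds the number of cubes with $\phi(Q)\ne0$. The Cauchy–Schwarz inequality therefore gives
$$
\sum_{B\sim B'}W(B)W(B')\gg Z_w^2\,\gamma^{w+d}N^{-3\eta R}. \tag{7}
$$

*Step 2: the union of a related pair gains weight.* Let $B\sim B'$ and $D=B\cup B'$. Choose $z\in A_B$ and $z'\in A_{B'}$ with $|z-z'|\ll\gamma$.

Suppose $a\in B\setminus B'$. By (6), the coefficient of $u_a$ in $z-z'$ has absolute value at least $\kappa/\delta_B(a)$. Dividing by this coefficient shows that $\delta_D(a)\ll\gamma\,\delta_B(a)$. Thus
$$
p_D(a)\gg\gamma^{-\lambda}p_B(a).
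$$
The symmetric bound holds for $a\in B'\setminus B$.

Suppose $a\in B\cap B'$. Then $\delta_D(a)\le\delta_B(a)$, so (4) gives
$$
p_D(a)\ge p_B(a)\ge\gamma^{-2\lambda}p_B(a)\,p_{B'}(a).
$$
Multiplying over $a\in D$, we obtain, whatever the overlap,
$$
W(D)\gg\gamma^{-2\lambda w}\,W(B)W(B'). \tag{8}
$$

Each $D$ arises from $O(1)$ pairs $(B,B')$. Combining (7), (8) and (3) yields
$$
\sum_{w'=w}^{2w}Z_{w'}\gg Z_w^2\,\gamma^{-(2\lambda-1)w}\,\gamma^dN^{-3\eta R}\ge Z_w^2\,N^{\alpha w/2}.
$$
The sum on the left has $O(1)$ terms, so the lemma follows. $\square$

### 3.4. Conclusion

Starting from $w_0$, apply Lemma 6 repeatedly. This gives $w_0\le w_1\le\dots\le w_\ell$ with $w_{j+1}\le2w_j$. Each application is allowed, because $w_j\le2^jw_0\le R/2$ for $j<\ell$.

We claim that $Z_{w_j}\gg N^{j\alpha w_j/4}$. For $j=0$ this is (5). The induction step is
$$
Z_{w_{j+1}}\gg N^{j\alpha w_j/2+\alpha w_j/2}\ge N^{(j+1)\alpha w_{j+1}/4}.
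$$
Since $\ell\alpha/4>1$, the case $j=\ell$ contradicts the upper bound in (5) for large $N$. Hence $\beta\ge2$. This proves Theorem 3, and with it Theorem 1. $\square$

## 4. Proof of Theorem 2

Harmonic frames sample trigonometric polynomials on one circle. We instead sample theta functions on the two real circles of an elliptic curve. The sample points form a subgroup, and the zeros of each function sum to a point outside that subgroup. This is a familiar way to obtain MDS codes from elliptic curves. Here we make it quantitative over $\mathbb R$.

### 4.1. The construction

Put $\rho=1/13$, $\mu=(\log13)/\pi$, $\tau=i\mu$ and $\Lambda=\mathbb Z+\tau\mathbb Z$. The Jacobi theta function
$$
\theta(z)=2\sin(\pi z)\prod_{j\ge1}(1-\rho^{2j}e^{2\pi iz})(1-\rho^{2j}e^{-2\pi iz})
$$
is entire, odd and real on $\mathbb R$. Its zeros are simple and form the lattice $\Lambda$. It satisfies
$$
\theta(z+1)=-\theta(z),\qquad\theta(z+\tau)=-\rho^{-1}e^{-2\pi iz}\theta(z).
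$$
Consequently
$$
H(z)=|\theta(z)|\,e^{-\pi(\operatorname{Im}z)^2/\mu}
$$
is even and $\Lambda$-periodic, and $H(z)\asymp\operatorname{dist}(z,\Lambda)$ with absolute constants.

Let $s=1/(2n)$. Let $\mathcal V$ be the complex vector space of entire functions $f$ with
$$
f(z+1)=(-1)^nf(z),\qquad f(z+\tau)=(-\rho)^{-n}e^{-2\pi i(nz-s)}f(z). \tag{9}
$$
By the first relation, $f(z)=e^{\pi inz}\sum_{j\in\mathbb Z}c_je^{2\pi ijz}$. By the second, $c_{j+n}$ is a prescribed nonzero multiple of $c_j$. Thus $\dim\mathcal V\le n$.

Write $\|f\|_z=|f(z)|e^{-\pi n(\operatorname{Im}z)^2/\mu}$. If $\zeta_1+\dots+\zeta_n=s$, then $f(z)=\prod_j\theta(z-\zeta_j)$ belongs to $\mathcal V$. Since $\sum_j\operatorname{Im}\zeta_j=0$, this product satisfies
$$
\|f\|_z=C_f\prod_jH(z-\zeta_j), \tag{10}
$$
with $C_f>0$ independent of $z$.

Our $2n$ sample points are
$$
\Gamma=\{j/n,\ j/n+\tau/2:\ 0\le j<n\}.
$$
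Let $S\subset\Gamma$ have $n$ elements. For $b\in S$ put
$$
\zeta_b=s-\sum_{p\in S\setminus\{b\}}p,
\qquad
\psi_b(z)=\theta(z-\zeta_b)\prod_{p\in S\setminus\{b\}}\theta(z-p)\in\mathcal V.
$$
For every $a\in\Gamma$, the real part of $a-\zeta_b$ is an odd multiple of $1/(2n)$. Hence
$$
1/n\ll H(a-\zeta_b)\ll1. \tag{11}
$$
So $\psi_b$ vanishes on $S\setminus\{b\}$ but not at $b$. The functions $\psi_b$ therefore form a basis of $\mathcal V$, and
$$
f=\sum_{b\in S}\frac{f(b)}{\psi_b(b)}\,\psi_b\qquad(f\in\mathcal V). \tag{12}
$$

Consider the conjugation $f^*(z)=\overline{f(\bar z)}$. It sends each $\psi_b$ to another product $\prod_j\theta(z-\zeta_j)$ with $\sum_j\zeta_j=s$, so it preserves $\mathcal V$. Its fixed space $\mathcal V_{\mathbb R}$ has real dimension $n$.

A function $f\in\mathcal V_{\mathbb R}$ is real at the points $j/n$. At $a=j/n+\tau/2$ we have $\bar a=a-\tau$, so (9) gives
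$$
f(a)=(-1)^ne^{2\pi is}\,\overline{f(a)}.
$$
Thus $f(a)$ lies on a real line in $\mathbb C$ that does not depend on $f$. Multiplying each evaluation by a suitable constant, we obtain a real-linear map
$$
\operatorname{ev}:\mathcal V_{\mathbb R}\to\mathbb R^\Gamma,
\qquad|\operatorname{ev}(f)_a|=\|f\|_a .
$$

Delete any one coordinate. By (12), the image is still an $n$-dimensional subspace, now of $\mathbb R^{2n-1}$. **Let the rows of $F$ be an orthonormal basis of this subspace.**

### 4.2. Reduction to an integral

Write $[x]_+=\max(x,0)$. For $a\in\Gamma\setminus S$ and $b\in S$, (10) and (11) give
$$
\frac{\|\psi_b\|_a}{\|\psi_b\|_b}\ll
n\exp\sum_{p\in\Gamma\setminus\{a,b\}}\bigl[\log H(a-p)-\log H(b-p)\bigr]_+ . \tag{13}
$$

Put $g_0(x)=\log H(x)$ and $g_1(x)=\log H(x+\tau/2)$ for $x\in\mathbb R/\mathbb Z$. With $\varphi_j(x)=2\log|1-\rho^je^{2\pi ix}|$, the product formula for $\theta$ gives
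$$
g_0(x)=\log|2\sin\pi x|+\sum_{j=2,4,\dots}\varphi_j(x),
\qquad
g_1(x)=\tfrac14\log13+\sum_{j=1,3,\dots}\varphi_j(x).
$$
Every nonconstant summand is even, has mean zero and increases on $(0,1/2]$.

Uniformly in $a$ and $b$, the sum in (13) equals $n(E+o(1))$. Here $t=\operatorname{Re}(b-a)$ and
$$
E=\int_0^1\Bigl([g_0(x)-g_0(x+t)]_++[g_1(x)-g_1(x+t)]_+\Bigr)dx \tag{14}
$$
if $\operatorname{Im}a=\operatorname{Im}b$. Otherwise,
$$
E=\int_0^1\Bigl([g_0(x)-g_1(x+t)]_++[g_1(x)-g_0(x+t)]_+\Bigr)dx. \tag{15}
$$

To justify this, replace $g_0$ by $\max(g_0,-K)$. The integrands are then equicontinuous, so the Riemann sums converge uniformly in $t$. In (13), $g_0$ is evaluated only at nonzero points of $\frac1n\mathbb Z/\mathbb Z$. By monotonicity, the truncation changes both the normalized sum and the integral by at most $2\int_0^1[-K-g_0]_+$. This tends to $0$ as $K\to\infty$.

**Lemma 7.** In both cases, $E<0.7413$ for every $t$.

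*Proof.* **Case (14).** For $i=0,1$,
$$
\int_0^1[g_i(x)-g_i(x+t)]_+\,dx
\le\int_0^1|g_i-g_i(\tfrac14)|
=\int_{1/4}^{3/4}g_i-\int_{-1/4}^{1/4}g_i .
$$
For $0<r\le1$ we have $\log|1-re^{2\pi ix}|=-\sum_{j\ge1}r^j\cos(2\pi jx)/j$. For this function, the last difference of integrals equals
$$
\frac2\pi\Bigl(r-\frac{r^3}9+\frac{r^5}{25}-\cdots\Bigr).
$$
This is $2G/\pi$ when $r=1$, and it is always at most $2r/\pi$. Hence
$$
E\le\frac2\pi\Bigl(G+2\sum_{j\ge1}\rho^j\Bigr)=\frac2\pi\Bigl(G+\frac16\Bigr)<0.7 .
$$

**Case (15).** Substitute $x\mapsto-x-t$ in the second term. Using evenness and the means of $g_0$ and $g_1$, we get
$$
E=\int_0^1|g_0(x)-g_1(x+t)|\,dx
=\tfrac14\log13+2\int_0^1[g_0(x)-g_1(x+t)]_+\,dx .
$$
The last integral equals
$$
\int_{\mathbb R}\operatorname{meas}\bigl(\{x:g_0(x)>y\}\cap\{x:g_1(x+t)\le y\}\bigr)\,dy.
$$
The two sets are arcs centred at $1/2$ and at $-t$. Their overlap is largest when $t=1/2$. So
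$$
E\le\tfrac14\log13+2\int_{-1/2}^{1/2}[D(u)]_+\,du,
\qquad D(u)=g_0(\tfrac12+u)-g_1(u).
$$

The function $D$ is even and decreases on $[0,1/2)$. At the origin,
$$
\begin{aligned}
D(0)&\le\bigl(\log2-\tfrac14\log13\bigr)+2\log\tfrac{13}{12}+\frac{2}{1-\rho^2}\sum_{j\ge2}\rho^j\\
&<0.05192+0.16009+0.0129<0.225 .
\end{aligned}
$$
Put $v=\pi u$. Keeping only the contributions of the sine term and of $\varphi_1$, we have
$$
D(0)-D(u)\ge-\log\cos v+\log\bigl(1+\tfrac{13}{36}\sin^2v\bigr).
$$
Now use the elementary inequalities
$$
-\log\cos v\ge\tfrac{v^2}2+\tfrac{v^4}{12},\qquad
\log(1+y)\ge y-\tfrac{y^2}2\quad(y\ge0),\qquad
v^2-\tfrac{v^4}3\le\sin^2v\le v^2.
$$
For $v^2\le0.3$ they give
$$
D(0)-D(u)\ge\tfrac{31}{36}v^2-0.103\,v^4\ge0.83\,v^2 .
$$
In particular $D$ is negative at $v^2=0.3$, and hence also for larger $|v|$. Therefore
$$
\int_{-1/2}^{1/2}[D]_+\,du
\le\frac1\pi\int_{\mathbb R}[0.225-0.83v^2]_+\,dv
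=\frac{0.3}\pi\sqrt{\frac{0.225}{0.83}}<0.05 .
$$
Since $\frac14\log13<0.6413$, the lemma follows. $\square$

### 4.3. Conclusion

For large $n$, every ratio in (13) is at most $K_n=e^{0.7414n}$.

Let $S$ be any set of $n$ columns of $F$, and let $c=F^Tx$. By (12), $|c_a|\le K_n\sum_{b\in S}|c_b|$ for each $a\notin S$. Thus
$$
|x|^2=|c|^2\le(1+n^2K_n^2)\,|F_S^Tx|^2 .
$$
Since $\log2.1>0.7419$, it follows that $\sigma_n(F_S)\ge2.1^{-n}$ for large $n$. Every partition of the $2n-1$ columns has a part with at least $n$ elements. Hence $\Delta(F)\ge2.1^{-n}$. $\square$

## 5. Concluding remarks

**What remains open.** Let $\Omega_n$ be the supremum of $\omega(F)$ over real $n\times(2n-1)$ matrices with columns of norm at most $1$. For large $n$ we have shown
$$
2.1^{-n}\le\Omega_n\le n^{-5/2+o(1)} .
$$
This does not settle the Balan–Wang conjecture. The proof of Theorem 3 is by contradiction and gives no explicit value for $k$, or for the constant in Theorem 1.

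**A fixed number of extra columns.** The proof of Theorem 1 uses only $n+k$ columns, with $k$ independent of $n$. Conjecture 5.2 in the 2013 arXiv version of [1] predicts that every $n\times(n+k)$ matrix with columns of norm at most $1$ has an $n\times n$ submatrix with $\sigma_n=O_k(n^{1/2-k})$. Known bounds for Heilbronn's problem show that this fails for $k=3$, as follows.

Take $n+3$ points $p_j\in[0,1]^2$ whose triangles all have area at least $A>0$. Let $X$ be the matrix with rows $(1,p_j)$, and let the rows of $F$ be an orthonormal basis of $\ker X^T$. Then $\|X\|\ll\sqrt n$, and every $3\times3$ submatrix of $X$ has least singular value at least $2A/9$. For $c=F^Tx$ and $|S|=n$, the identity $X_{S^c}^Tc_{S^c}=-X_S^Tc_S$ gives
$$
\sigma_n(F_S)\gg A/\sqrt n .
$$
Komlós, Pintz and Szemerédi [6] constructed sets with $A\gg n^{-2}\log n$, so $\sigma_n(F_S)\gg n^{-5/2}\log n$ for every such $S$. The preprint [8] states that $A\gg n^{-2+\eta}$ is attainable for some absolute $\eta>0$, which would make the failure polynomial.

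## References

1. R. Balan and Y. Wang, *Invertibility and robustness of phaseless reconstruction*, Appl. Comput. Harmon. Anal. 38 (2015), 469–488; arXiv:1308.4718.
2. A. S. Bandeira, D. Dmitriev, K. Lucca, P. Nizić-Nikolac and A. Rödder, *Randomstrasse101: Open problems of 2025*, arXiv:2603.29571.
3. A. Cohen, C. Pohoata and D. Zakharov, *A new upper bound for the Heilbronn triangle problem*, arXiv:2305.18253.
4. C. E. Häggblom, *Gaussian critical-threshold instability in real phase retrieval*, arXiv:2609.28198.
5. N. Karmarkar and R. M. Karp, *The differencing method of set partitioning*, technical report, University of California, Berkeley, 1982.
6. J. Komlós, J. Pintz and E. Szemerédi, *A lower bound for Heilbronn's problem*, J. London Math. Soc. (2) 25 (1982), 13–24.
7. Y. Liu and Y. Wang, *On the decay of the smallest singular value of submatrices of rectangular matrices*, Asian-Eur. J. Math. 9 (2016).
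8. OpenAI, *A power improvement in the Heilbronn triangle lower bound*, preprint, September 2026, github.com/openai/math.
9. R. Shah and J. Urschel, *On the exponential rate of the condition number of Fourier submatrices and Vandermonde matrices*, arXiv:2604.15135.
10. Y. Shmalo, *Extreme least singular values of Gaussian row submatrices and a phase retrieval stability problem*, arXiv:2607.06249.
11. S. Wen, C. E. Häggblom and X. Yang, *Universality of smallest singular values of random row submatrices and phase retrieval problems*, arXiv:2611.06736.
12. X. Yang, S. Wen and Y. Shmalo, *Extreme least singular values of random row submatrices with bounded-density subgaussian entries*, arXiv:2608.07410.
13. D. Zakharov, *Upper bounds for Heilbronn's triangle problem in higher dimensions*, arXiv:2211.15715.
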